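# CUTOFF FOR COMBINATORIAL LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exchangeable combinatorial Lévy process evolves on sets, graphs, hypergraphs or general relational structures by taking symmetric differences with independent random increments. We study its restriction to $n$ elements under two assumptions: every entry receives some independent noise, and the jumps that alter a positive fraction of the structure come from finitely many combinatorial limits. We prove that either the mixing time stays bounded, or it has order $\log n$ and there is cutoff in total variation. The signature, the limits and all other jumps are arbitrary. In particular, for every graphon $w\not\equiv 1/2$ bounded away from $0$ and $1$, the sum modulo $2$ of independent $w$-random graphs has cutoff. Without the second assumption the conclusion fails even for sets. The proof combines a sharp threshold theorem for properties that increase in one parameter and decrease in another with an inequality that trades noise for sample size.

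## 1. Introduction

A combinatorial Lévy process is a random path through a space of labeled structures, such as the graphs with vertex set $\mathbb N$, whose increments under symmetric difference are stationary and independent. Crane [6] introduced these processes as models for dynamic networks and gave a Lévy–Itô description of the exchangeable ones. Their jumps are of two kinds. Some alter a positive fraction of the structure and are directed by a measure $\nu_0$ on combinatorial limits. The others are attached to finitely many elements.

This description identifies the processes but does not say how they reach equilibrium. The restriction to $[n]=\{1,\dots,n\}$ is a random walk on a finite group. Its distance from the uniform law measures whether a snapshot of $n$ individuals still shows any trace of the initial state. There is *cutoff* if this distance falls from near $1$ to near $0$ in a time negligible compared with the mixing time [2].

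We prove that, in the presence of entrywise noise, cutoff holds whenever $\nu_0$ has finite support and the mixing time diverges. Three cases show the range of this statement.

- *Set-valued processes*: The state is a mixture of product measures and the mixing time can be computed. This case shows that some assumption on $\nu_0$ is necessary.
- *Graph-valued processes*: At the mixing time, the state is a latent position graph in which every vertex carries about $\log n$ hidden coordinates. Finding the mixing time amounts to finding the optimal test between this graph and $G(n,1/2)$. We prove cutoff without identifying that test.
- *Hypergraphs and networks with communities*: Hidden variables are now attached to sets of vertices as well as to single vertices. The same proof applies.

### 1.1. Relationship to other literature

The closest predecessor is the work of Crane and Lalley [7]. They prove cutoff for a class of exchangeable chains on colorings and partitions, using products of random stochastic matrices. Their chains need not have independent increments, but the hidden randomness in each step is global and the colors are conditionally independent given it. That feature is lost for relations of arity two or more. Testing a latent position graph against $G(n,1/2)$ is a subject of its own; see [3, 5] for particular families of kernels.

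General criteria for cutoff on abelian groups, and more widely under nonnegative curvature, are developed in [4, 10, 15, 16, 17]. Our discrete time walks have mixing time of order $\log n$, bounded relaxation time, and at least $2^n$ generators. Thus the condition of [10], which involves the square root of the number of generators, fails. So does the condition of [15], which involves its iterated logarithm.

In fact, the orders of magnitude of these parameters cannot decide the question. Following Pak (see [13, Chapter 18]), replace each step by a uniform one with probability $1/\log n$. This preserves all three orders of magnitude and destroys cutoff. Our proof uses the vertex structure of the increments instead.

The main outside tool is Bourgain's theorem on coarse thresholds, from the appendix to [9]. We need it for overlapping families of random variables, so we include a proof, following the exposition in [14, Chapter 10]. We also use Finner's inequality [8], and pointwise forms of Shearer's entropy inequality. The truncation in Lemma 7.1(b) is familiar from [17]. To our knowledge, Theorem 6.2 and Proposition 7.2 are new.

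### 1.2. Outline

Section 2 treats sets and explains the difficulty for graphs. Section 3 gives definitions, Section 4 states the main theorems, and Section 5 gives examples. Section 6 proves the threshold theorem, from which Section 7 derives the main theorems. Section 8 lists what remains open.

## 2. Exposition: set- and graph-valued processes

### 2.1. Sets

Start from the empty set and let each element change status at rate $1$. In addition, at each time of a rate $1$ Poisson process, draw a fresh copy of a positive random variable $S$ and change each element independently with probability $(1-e^{-S})/2$.

Let $\Sigma_t$ be $2t$ plus the sum of the copies of $S$ drawn by time $t$. Given $\Sigma_t$, the elements are absent independently with probability $(1+e^{-\Sigma_t})/2$. The restriction to $[n]$ is nearly uniform when $ne^{-2\Sigma_t}$ is small, and its cardinality distinguishes it from uniform when $ne^{-2\Sigma_t}$ is large. If $\mathbb ES<\infty$, the law of large numbers gives cutoff at time $\log n/(4+2\mathbb ES)$.

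**Example 2.1** (No cutoff). Suppose $\mathbb P\{S>x\}=1/\log x$ for $x\ge e$, and put $t=a\log\log n$. With probability tending to $1-e^{-a}$, some copy of $S$ exceeds $\log n$, and the conditional distance from uniform is $o(1)$. With probability tending to $e^{-a}$, all copies are below $\log n/(\log\log n)^2$ and $\Sigma_t=o(\log n)$. In that case the cardinality is below $n/2-n^{2/3}$ with high probability. Hence the distance converges to $e^{-a}$. The mixing time diverges, but there is no cutoff.

### 2.2. Graphs

Let each increment be an independent $w$-random graph, where $w:[0,1]^2\to[0,1]$ is a graphon. After $t$ steps, vertex $u$ has a hidden label $(x_{u,1},\dots,x_{u,t})$. Given the labels, the edge $uv$ is present with probability

$$\frac12-\frac12\prod_{j=1}^t\big(1-2w(x_{u,j},x_{v,j})\big).$$

Evidence against uniformity may be spread over the whole graph, or it may sit at a few vertices with unusual labels. Edgewise noise alone cannot produce cutoff in the second situation.

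**Example 2.2** (Exceptional vertices). Mark each vertex with probability $1/n$. Omit all edges at marked vertices and decide the other edges by fair coins. Now resample each edge by a fair coin with probability $1-\rho$. If no vertex is marked, the graph is uniform. Otherwise, for $n^{-1/3}\le\rho\le1$, its minimum degree gives it away. The distance therefore stays near $1-1/e$ during a period of noise of length proportional to $\log n$.

The proof handles these two situations separately. Proposition 7.2 shows that noise destroys evidence that would be lost by deleting a small fraction of the vertices. Theorem 6.2 deals with the remaining evidence. An exceptional vertex must survive every part of the time interval, and this makes its probability decrease quickly with time.

## 3. Combinatorial structures

Fix a *signature*, that is, a finite list of positive arities, and let $r$ be the largest. A *structure* on $S\subseteq\mathbb N$ has one relation of each listed arity. The symmetric difference $\triangle$ is taken relation by relation.

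**Definition 3.1** (Cellular space). For $a\subset\mathbb N$ with $1\le|a|\le r$, the *cell* $M_a$ of a structure $M$ consists of those tuples in the relations of $M$ whose set of entries is exactly $a$. A *cellular space* is a set

$$\mathcal X=\{M: M_a\in G_a\text{ for all }a\},$$

where the $G_a$ are groups of cell values under $\triangle$, compatible with relabeling and not all trivial.

Examples are the spaces of all structures of a signature, of simple graphs, of uniform hypergraphs, and of simple graphs with a distinguished set of vertices. We fix $\mathcal X$ throughout, and all constants may depend on it.

Let $\pi$ be the law with independent uniform cells. For a law $P$ on $\mathcal X$, let $d_n(P)$ be the total variation distance between the restrictions of $P$ and $\pi$ to $[n]$. Write $P*P'$ for the law of the symmetric difference of independent samples, and call $P$ a *factor* of $P*P'$. Then

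$$d_n(P*P')\le d_n(P)\le d_{n+1}(P).\tag{1}$$

**Definition 3.2** (Noise). Under $R_\rho$, each cell is independently empty with probability $\rho$ and uniform otherwise. For $0<\rho<1$, a law is *$\rho$-noisy* if $R_\rho$ is one of its factors. It is *noisy* if this holds for some such $\rho$.

Note that $R_\rho*R_{\rho'}=R_{\rho\rho'}$.

Let $\mathcal E$ be the set of laws on $\mathcal X$ that are invariant under relabeling and *dissociated*, meaning that restrictions to disjoint sets are independent. These are the combinatorial limits of [6]. The set $\mathcal E$ is closed under convolution.

**Theorem 3.3** (Aldous–Hoover [1, 11]; see [12, Chapter 7]). *A sample from $W\in\mathcal E$ can be generated from independent uniform variables $\xi_a$, $1\le|a|\le r$, by a measurable rule that commutes with relabeling and computes the cell at $a$ from $(\xi_b:\emptyset\ne b\subseteq a)$.*

A *combinatorial Lévy process* starts at the empty structure and has càdlàg paths with stationary, independent increments under $\triangle$. In discrete time it is a *combinatorial random walk*.

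**Definition 3.4** (Finite type). Let $k\ge0$, $W_1,\dots,W_k\in\mathcal E$ and $\lambda_1,\dots,\lambda_k>0$.

- A continuous time process has *finite type* if $X=Y\triangle Z$, where $Y$ is an exchangeable Lévy process whose law $V_t$ at each time $t$ lies in $\mathcal E$, and $Z$ is an independent compound Poisson process that makes jumps of law $W_i$ at rate $\lambda_i$.
- A random walk has *finite type* if its increments have law $\sum_i\lambda_iW_i$. Here we let $V_t$ be the point mass at the empty structure.

Put $\Pi=W_1*\cdots*W_k$. We call $X$ *noisy* if $V_1*\Pi$ is noisy.

In the decomposition of [6, Theorem 4.18], finite type says that $\nu_0$ has finite support. The other components make up $Y$. Given the numbers $N_i(t)$ of jumps of each kind, $X_t$ has law

$$V_t*W_1^{*N_1(t)}*\cdots*W_k^{*N_k(t)}.\tag{2}$$

**Proposition 3.5.** *Suppose that, for every $a$, the jumps of $Y$ that change only the cell at $a$ generate $G_a$. Then $X$ is noisy.*

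*Proof.* By the Poisson construction of $Y$ [6, Theorem 4.13], these jumps contribute an independent summand with independent cells. At time $1$ its cell at $a$ has a law $\nu_a$ of full support. Let $\pi_a$ be uniform on $G_a$. By exchangeability, there is one $\rho\in(0,1)$ with $\nu_a\ge(1-\rho)\pi_a$ for all $a$. Then $\nu_a$ is the convolution of $\rho\delta_\emptyset+(1-\rho)\pi_a$ with $\rho^{-1}(\nu_a-(1-\rho)\pi_a)$. $\square$

## 4. Summary of main theorems

The *mixing time* $t_n(\varepsilon)$ is the first time at which the law $P$ of $X_t$ satisfies $d_n(P)\le\varepsilon$. By translation invariance, any other deterministic initial state gives the same value. *Cutoff* means that $t_n(\varepsilon)/t_n(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1/2)$.

We begin with the extreme exchangeable random walks, whose increment law lies in $\mathcal E$. The estimate is uniform, so this law may depend on $n$.

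**Theorem 4.1.** *For every $\rho\in(0,1)$ and $\varepsilon\in(0,1/2)$ there is $n_0$ such that, for all $n\ge n_0$ and every $\rho$-noisy $W\in\mathcal E$, the random walk with increment law $W$ satisfies*

$$t_n(\varepsilon)-t_n(1-\varepsilon)\le\varepsilon\log n.$$

**Corollary 4.2.** *If $W\in\mathcal E$ is noisy and $W\ne\pi$, then the walk with increment law $W$ has mixing time of order $\log n$ and exhibits cutoff.*

**Theorem 4.3** (Cutoff for combinatorial Lévy processes). *Let $X$ be a noisy combinatorial Lévy process of finite type, in discrete or continuous time.*

*(a) If $\Pi=\pi$, then $\sup_nt_n(\varepsilon)<\infty$ for every $\varepsilon>0$.*

*(b) If $\Pi\neq\pi$, then $X$ has mixing time of order $\log n$ and exhibits cutoff.*

By Example 2.1, the finite type assumption cannot simply be omitted.

## 5. Examples

### 5.1. Sums of random graphs

Let $W$ be the law of the $w$-random simple graph, where $|1-2w|\le\rho<1$. Then $W$ is $\rho$-noisy, since it is the convolution of $R_\rho$ with the law given by the graphon $w'$ that satisfies $1-2w=\rho(1-2w')$.

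The mean of $(-1)^{\text{number of edges present}}$ on a fixed $4$-cycle is the trace of the fourth power of the kernel $1-2w$. It is positive unless $w=1/2$ almost everywhere. Corollary 4.2 therefore gives cutoff for every other such $w$. This includes block models with any number of blocks and soft geometric graphs of any dimension.

### 5.2. Graph-valued Lévy processes

Let each edge flip at a positive rate, allow arbitrary exchangeable jumps at single vertices, and add $w_i$-random graphs at rates $\lambda_i$, $i=1,\dots,k$. The $w_i$ may now take the values $0$ and $1$. Proposition 3.5 applies, and the $4\text{-}$cycle calculation shows that $\Pi=\pi$ only if some $w_i$ equals $1/2$ almost everywhere. So there is cutoff unless one of the jumps resamples the entire graph.

### 5.3. Networks with a distinguished community

Suppose that single edges and single memberships both flip at positive rates. Theorem 4.3 allows arbitrary joint changes to the membership and the edges of a vertex, together with finitely many kinds of joint global reorganization. If $\Pi\ne\pi$, it yields a critical time. Shortly before it, some test distinguishes the observed network from a uniform one with vanishing error. Shortly after it, no test does asymptotically better than guessing.

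## 6. A threshold theorem with two parameters

We use two standard inequalities.

- *Finner's inequality* [8]. If $g_i\ge0$ are functions of independent variables and each variable is involved in at most $k$ of them, then $\mathbb E\prod_i g_i^{1/k}\le\prod_i(\mathbb Eg_i)^{1/k}$.
- *Bonami's inequality* [14, Chapter 9]. If $g=\sum_Sc_S\prod_{v\in S}\omega_v$ with independent uniform signs $\omega_v$, then $\sum_S3^{-|S|}c_S^2\le\|g\|_{4/3}^2$.

**Definition 6.1** (Threshold array). Let $U_{A,j}$, for $\emptyset\ne A\subseteq[M]$ and $j\in[Q]$, be independent random elements. A *threshold array* is a family of $\{0,1\}$-valued variables $F(V,J)$, for $V\subseteq[M]$ and $J\subseteq[Q]$, with the following properties.

1. $F(V,J)$ is a function of $(U_{A,j}:A\subseteq V,\ j\in J)$.
2. $F(V,J)$ is increasing in $V$ and decreasing in $J$.
3. For each permutation $\sigma$ of $[M]$, a measure preserving transformation carries the $\sigma$-field of each $U_{A,j}$ onto that of $U_{\sigma A,j}$, and each $F(V,J)$ to $F(\sigma V,J)$.
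4. $\mathbb EF(V,J)$ depends on $J$ only through $|J|$.

We write $p(|V|,|J|)=\mathbb EF(V,J)$. The theorem says that such an array cannot have a coarse threshold in both directions.

**Theorem 6.2.** *For every $\varepsilon\in(0,1/2)$ there is an integer $h$ with the following property. For every $Q$ there is $M_0$ such that every threshold array with $M\ge M_0$ satisfies*

$$p(M,q)\le1-\varepsilon\quad\Longrightarrow\quad p(\lfloor(1-\varepsilon)M\rfloor,\,q+h)\le\varepsilon,\qquad 0\le q\le Q-h.$$

### 6.1. Bourgain's theorem

Consider functions of the $U_{A,j}$ with $A\subseteq[m]$. Let $E_v$ integrate out all variables with $v\in A$. These conditional expectations commute. Put

$$\mathcal F_T=\sigma(U_{A,j}:A\subseteq T),\qquad g_S=\prod_{v\in S}(\mathrm{Id}-E_v)\prod_{v\notin S}E_v\,g.$$

The components $g_S$ are orthogonal, and

$$\mathbb E[g\mid\mathcal F_T]=\sum_{S\subseteq T}g_S,\qquad g_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\mathbb E[g\mid\mathcal F_T].\tag{3}$$

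**Lemma 6.3.** *Let $\Gamma(g)=\sum_S27^{-|S|}g_S^2$. Then $\mathbb E\,\Gamma(g)^{\alpha/2}\le\mathbb E|g|^\alpha$ for $\alpha\in\{4/3,4\}$.*

*Proof.* Put $a=E_vg$ and $b=g-a$. Since $\mathbb E[a^3b]=0$,

$$\mathbb E(a+b)^4-\mathbb E(a-b/3)^4=\mathbb E\Big[b^2\Big(\tfrac{16}3a^2+\tfrac{112}{27}ab+\tfrac{80}{81}b^2\Big)\Big]\ge0,$$

because the quadratic form has negative discriminant. Thus $E_v-\frac13(\mathrm{Id}-E_v)$ is a contraction on $L^4$. Being self-adjoint, it is also a contraction on $L^{4/3}$. The operator $E_v+\frac13(\mathrm{Id}-E_v)$ is a contraction on both spaces by convexity. Composing over $v$ gives, for any signs $\omega_v$,

$$\mathbb E\Big|\sum_S3^{-|S|}g_S\prod_{v\in S}\omega_v\Big|^\alpha\le\mathbb E|g|^\alpha .$$

Average over the signs and apply Bonami's inequality at each sample point. $\square$

**Lemma 6.4** (Bourgain). *For all $K,\gamma>0$ there are $k\in\mathbb N$ and $\tau\in(0,1)$ with the following property. Let $F,F^1,\dots,F^m$ be $\{0,1\}$-valued, with $E_vF^v=F^v$, $\sum_v\mathbb P\{F\ne F^v\}\le K$ and $\operatorname{Var}F\ge\gamma$. Then*

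$$\mathbb P\Big\{\max_{|T|\le k}\big|\mathbb E[F\mid\mathcal F_T]-\mathbb EF\big|\ge\tau\Big\}\ge\tau.$$

*Proof.* We have $F_S=(F-F^v)_S$ whenever $v\in S$, so $\sum_S|S|\,\mathbb EF_S^2\le K$. Take $k=\lceil2K/\gamma\rceil$ and define

$$Z=\sum_{1\le|S|\le k}F_S^2,\qquad Z_v=\sum_{S\ni v,\ |S|\le k}F_S^2.$$

Then $\mathbb EZ\ge\gamma/2$. Lemma 6.3 gives $\mathbb EZ^2\le27^{2k}$ and $\mathbb EZ_v^{2/3}\le9^k\,\mathbb P\{F\ne F^v\}$.

Choose $\theta$ with $9^kK\theta^{1/3}=\gamma/4$. Let $N=\{v:Z_v>\theta\}$, and let $Z'$ be the part of the sum $Z$ indexed by subsets of $N$. Since

$$Z\le Z'+\sum_v\min(Z_v,\theta)\le Z'+\theta^{1/3}\sum_vZ_v^{2/3},$$

we have $\mathbb EZ'\ge\gamma/4$. The Paley–Zygmund inequality gives $\mathbb P\{Z'\ge\gamma/8\}\ge2c$, where $c=\gamma^2/(128\cdot27^{2k})$.

Also $\mathbb E|N|\le K/\theta$. Hence, with probability at least $c$, both $Z'\ge\gamma/8$ and $|N|\le K/(\theta c)$. On this event some nonempty $S$ with $|S|\le k$ has

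$$F_S^2\ge\tfrac\gamma8\big(1+K/(\theta c)\big)^{-k}.$$

By (3), $|F_S|\le2^k\max_{T\subseteq S}|\mathbb E[F\mid\mathcal F_T]-\mathbb EF|$, which proves the lemma. $\square$

### 6.2. Proof of Theorem 6.2

Take $k,\tau$ from Lemma 6.4 with $K=4/\varepsilon$ and $\gamma=\varepsilon/2$. Set

$$\zeta=\tau2^{-2k-2},\qquad l=\lceil2^k/\zeta\rceil,\qquad h=l+1+\lceil8l/\tau\rceil.$$

Suppose the implication fails at $q_0$. By monotonicity, $\varepsilon<p(m,q)\le1-\varepsilon$ whenever $\lfloor(1-\varepsilon)M\rfloor\le m\le M$ and $q_0\le q\le q_0+h$.

*Step 1: Choice of $m$ and $q$.* Consider the pairs with $\lfloor(1-\varepsilon)M\rfloor<m\le M$ and $q_0+l+2\le q\le q_0+h$. We claim that, for large $M$, one of them satisfies

$$\begin{aligned}
p(m,q)-p(m-1,q)&\le K/M,\\
p(m,q)-p(m-k,q)&<\tau,\\
p(m,q-l)-p(m,q)&\le\tau/2.
\end{aligned}\tag{4}$$

Summed over $m$, the first two differences total at most $1$ and $k$. Summed over $q$, the third totals at most $l$. Each condition therefore fails for at most a quarter of the pairs, and the claim follows.

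Fix such a pair and write $p=p(m,q)$. For $I\subseteq[q]$, let $F_I=F([m],[q]\setminus I)$.

*Step 2: A bounded set raises the probability.* Apply Lemma 6.4 to $F_\emptyset$, with $F^v=F([m]\setminus\{v\},[q])$. With probability at least $\tau$, some $S$ with $|S|\le k$ has $|\mathbb E[F_\emptyset\mid\mathcal F_S]-p|\ge\tau$.

Now $F_\emptyset\ge F([m]\setminus S,[q])$, and the latter is independent of $\mathcal F_S$. By the second line of (4), $\mathbb E[F_\emptyset\mid\mathcal F_S]>p-\tau$. So with probability at least $\tau$,

$$\mathbb E[F_\emptyset\mid\mathcal F_S]\ge p+\tau\quad\text{for some }S\text{ with }|S|\le k.\tag{5}$$

*Step 3: Stabilization.* Fix an outcome and a set $S$ as in (5). Put $H_I(T)=\mathbb E[F_I\mid\mathcal F_T]$, which increases with $I$.

Starting from $I=\emptyset$, add an element $j\in[q]$ to $I$ whenever $H_{I\cup\{j\}}(T)>H_I(T)+\zeta$ for some $T\subseteq S$. Each addition raises $\sum_{T\subseteq S}H_I(T)\in[0,2^k]$ by more than $\zeta$. The procedure therefore stops with $|I|\le l$.

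At that point $H_I(S)\ge p+\tau$, while the third line of (4) gives $H_I(\emptyset)\le p+\tau/2$. By (3), some nonempty $T\subseteq S$ has $(F_I)_T\ge\tau2^{-k-1}$. Since the procedure has stopped, adding one more element to $I$ changes this component by at most $2^k\zeta$. Thus, with $\theta=\tau2^{-k-2}$,

$$(F_{I\cup\{j\}})_T\ge\theta\quad\text{for every }j\in[q]\setminus I.\tag{6}$$

*Step 4: Stable sets are too rare.* Fix $I$ with $|I|\le l$ and $T$ with $1\le|T|\le k$. By symmetry and orthogonality, $\mathbb E(F_{I\cup\{j\}})_T^2\le\binom m{|T|}^{-1}$. Each event in (6) therefore has probability at most

$$\beta=\theta^{-2}\binom m{|T|}^{-1}\le(\theta^2m)^{-1},$$

which is less than $1$ for large $M$.

There are $q'=q-|I|\ge2$ such events. The event indexed by $j$ involves only the columns $(U_{A,i})_A$ with $i\in[q]\setminus(I\cup\{j\})$. Each column is thus involved in at most $q'-1$ events. By Finner's inequality, (6) has probability at most $\beta^{q'/(q'-1)}\le\beta^{1+1/Q}$.

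Summing over $I$ and $T$ bounds the probability of (5) by

$$2^Qk\,\theta^{-2}(\theta^2m)^{-1/Q}.$$

Since $m\ge M/2$, this is less than $\tau$ for large $M$, contradicting Step 2. $\square$

## 7. Proofs of main theorems

### 7.1. Likelihood estimates

Let $Y$ be a random structure on $[n]$ with law $P$. For a set $B$ of cell positions, let $f_B$ be the density of $Y_B=(Y_a)_{a\in B}$ with respect to the uniform law, and put $\ell(B)=\log f_B(Y_B)$. When $B$ contains all positions we write $f$ and $\ell$, and call $\ell$ the *log-likelihood* of $Y$.

**Lemma 7.1.** *Let $u>0$.*

*(a) $\mathbb P\{\ell(B)>u\}$ is at most $e^{-u}$ plus the total variation distance of $Y_B$ from uniform.*

*(b) $d_n(P*R_\rho)\le\mathbb P\{\ell>u\}+\rho e^{u/2}$.*

*(c) If $Z$ is independent of $Y$ and $\ell'$ is the log-likelihood of $Y\triangle Z$, then $\mathbb P\{\ell'>\ell+u\}\le e^{-u}$.*

*(d) Let $C,D$ be disjoint sets of positions, and let $D_1,\dots,D_L\subseteq D$ cover each position at most $k$ times. With probability at least $1-e^{-u}$,*

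$$\sum_i\big(\ell(C\cup D_i)-\ell(C)\big)\le k\big(\ell(C\cup D)-\ell(C)+u\big).$$

*In particular, taking $L=0$ gives $\mathbb P\{\ell(C)>\ell(C\cup D)+u\}\le e^{-u}$.*

*Proof.* (a) The set $\{f_B>e^u\}$ has uniform measure at most $e^{-u}$.

(b) Let $g=f\mathbf 1_{\{f\le e^u\}}$. Then $\|g\|_2\le e^{u/2}$ and $\pi(g)=1-\mathbb P\{\ell>u\}$. Convolution with $R_\rho$ multiplies a character involving $j$ cells by $\rho^j$. Hence $\|g*R_\rho-\pi(g)\|_2\le\rho e^{u/2}$. Now use $d_n(P*R_\rho)\le\pi\big((1-g*R_\rho)_+\big)$.

(c) If $f'$ is the density of $Y\triangle Z$, then $\mathbb Ee^{\ell'-\ell}\le\sum_y\pi(y)\,\mathbb Ef'(y\triangle Z)=1$. Apply Markov's inequality.

(d) Given $Y_C$, let $g$ and $g_i$ be the conditional densities of $Y_D$ and $Y_{D_i}$. By Finner's inequality for the product measure $\pi$,

$$\mathbb E\Big[g^{-1}\prod_ig_i^{1/k}\,\Big|\,Y_C\Big]\le\pi\Big(\prod_ig_i^{1/k}\Big)\le1.$$

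Apply Markov's inequality again. $\square$

### 7.2. Trading noise for sample size

**Proposition 7.2.** *For all $\gamma,\delta>0$ there are $\eta\in(0,1)$ and $n_0$ such that, for $n\ge n_0$ and every exchangeable law $P$ on $\mathcal X$,*

$$d_n(P*R_{n^{-\gamma}})\le d_{\lceil(1-\eta)n\rceil}(P)+\delta.$$

*Proof.* It suffices to obtain the bound with $8\delta$ in place of $\delta$. Let $Y$ be the restriction to $[n]$ of a sample from $P$.

*Step 1: Choice of a scale.* Give the cell positions independent uniform marks, independent of $Y$. Let $J=\lfloor\frac\gamma2\log_2n\rfloor$. For $0\le j\le J$, let $B_j$ be the set of positions with mark at most $\rho_j=2^jn^{-\gamma/2}$.

Let $b\ge1$ be a constant to be chosen, and put $\Lambda_j=\log\max(\ell(B_j),b)$. For large $n$ we have $0\le\Lambda_j\le(r+1)\log n$. The map $x\mapsto\log\max(x,b)$ is increasing and $1$-Lipschitz, so Lemma 7.1(d) gives $\mathbb E(\Lambda_j-\Lambda_{j+1})_+\le1$. Consequently,

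$$\sum_{j<J}\mathbb E(\Lambda_{j+1}-\Lambda_j)_+\le(r+1)\log n+J\le cJ,$$

where $c$ depends only on $r$ and $\gamma$.

Choose $j<J$ whose term is at most $c$, and put $B=B_j$ and $B'=B_{j+1}\setminus B_j$. Write $y=\ell(B)$ and $\bar y=\max(y,b)$. With $K=e^{c/\delta}$, Markov's inequality gives

$$\mathbb P\{\ell(B\cup B')>K\bar y\}\le\delta.\tag{7}$$

Since $K$ does not depend on $b$, we may now fix

$$L=\lceil(2rK+1)/\delta\rceil,\qquad u\ge1\text{ with }(2L+2)e^{-u}\le\delta,\qquad b=2(L+2r)u.$$

*Step 2: Deleting a class of vertices.* Partition $[n]$ into $L$ classes, each of size at least $\lfloor n/L\rfloor$. Let $H_i$ be the set of positions that meet class $i$. Each position lies in at most $r$ of these sets. Define

$$x_i=\ell(B\setminus H_i),\qquad y_i=\ell\big((B\setminus H_i)\cup(B'\cap H_i)\big),\qquad z_i=\ell\big(B\cup(B'\cap H_i)\big)-y.$$

Interchanging $B$ and $B'$ inside $H_i$ preserves their joint law. It fixes $x_i$ and interchanges $y$ with $y_i$. Splitting according to whether $y\ge y_i$, we obtain

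$$\mathbb P\{x_i\le u,\ y\ge b\}\le2\,\mathbb P(A_i),\qquad A_i=\{x_i\le u,\ y_i\ge\bar y\}.\tag{8}$$

Apply Lemma 7.1(d) conditionally on $B$ and $B'$. Outside an event of probability $(2L+2)e^{-u}$, the following hold for all $i$:

$$y\ge-u,\qquad z_i\ge-u,\qquad z_i\ge y_i-x_i-u,\qquad\sum_iz_i\le r\big(\ell(B\cup B')-y+u\big).$$

For the third inequality, take $C=B\setminus H_i$ and the two disjoint sets $B\cap H_i$ and $B'\cap H_i$. For the fourth, take $C=B$ and the sets $B'\cap H_i$.

Suppose these inequalities hold and $\ell(B\cup B')\le K\bar y$. On $A_i$ we then have $z_i\ge\bar y-2u\ge\bar y/2$. If $\nu$ of the events $A_i$ occur, it follows that

$$\nu\bar y/2-Lu\le r(K\bar y+2u),$$

and hence $\nu\le2rK+1\le\delta L$. Together with (7), this shows that the average of the $\mathbb P(A_i)$ is at most $3\delta$. By (8), some $i$ has $\mathbb P\{x_i\le u,\ y\ge b\}\le6\delta$.

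The variable $x_i$ involves only vertices outside class $i$. With $\eta=1/(2L)$ and $n$ large, Lemma 7.1(a) therefore gives

$$\mathbb P\{y\ge b\}\le d_{\lceil(1-\eta)n\rceil}(P)+7\delta.$$

*Step 3: Conclusion.* On $[n]$, the law $P*R_{\rho_j}$ is the average over $B$ of the laws with density $f_B$. Apply Lemma 7.1(b) to each of them, with noise parameter $n^{-\gamma/2}$. Since $\rho_jn^{-\gamma/2}\ge n^{-\gamma}$, convexity and (1) give

$$d_n(P*R_{n^{-\gamma}})\le\mathbb P\{y\ge b\}+n^{-\gamma/2}e^{b/2}.$$

The last term is at most $\delta$ for large $n$. $\square$

### 7.3. Random walks

*Proof of Theorem 4.1.* All constants below are independent of $W$, and $n$ is large in terms of them. There are at most $n^r$ cells on $[n]$, so $d_n(W^{*t})\le n^r\rho^t$. Hence $t_0=t_n(1-\varepsilon)\le C\log n$ for a constant $C$.

*Step 1: Constants.* Take $\eta$ from Proposition 7.2 with $\gamma=\frac\varepsilon4\log(1/\rho)$ and $\delta=\varepsilon/2$. Put $\varepsilon'=\min(\varepsilon/4,\eta/2)$, and take $h$ from Theorem 6.2 for $\varepsilon'$. Define

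$$s=\Big\lfloor\frac{\varepsilon\log n}{2(h+2)}\Big\rfloor,\qquad s'=\Big\lfloor\frac{\varepsilon\log n}2\Big\rfloor,\qquad q_0=\lceil t_0/s\rceil.$$

Then $\rho^{s'}\le n^{-\gamma}$, and $q_0+h$ is bounded by a constant $Q$. Fix $M\ge\max(M_0,4/\eta)$, with $M_0$ as in Theorem 6.2. Fix $u$ with $(2^M+2^Q+1)e^{-u}\le\varepsilon/8$. For large $n$ we also have $\rho^se^{3u/2}\le\varepsilon/8$.

*Step 2: The array.* Choose $M$ disjoint groups of $n_1=\lfloor n/M\rfloor$ vertices in $[n]$. Let $\Delta_1,\dots,\Delta_Q$ be independent samples from $W^{*s}$, generated as in Theorem 3.3 from variables $\xi_{a,j}$. Let $U_{A,j}$ collect those $\xi_{a,j}$ for which $a$ lies in the union of the groups and meets exactly the groups indexed by $A$.

Let $\ell(V,J)$ be the log-likelihood of $\triangle_{j\in J}\Delta_j$ restricted to the groups indexed by $V$. Define

$$F(V,J)=\max_{V'\subseteq V}\ \min_{J'\subseteq J}\ \mathbf 1\{\ell(V',J')>2u\}.$$

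Properties 1 and 2 of Definition 6.1 are immediate. Property 3 holds because permuting the groups permutes the $\xi_{a,j}$ and preserves the densities. Property 4 holds because the $\Delta_j$ are independent and identically distributed.

*Step 3: Comparison with total variation.* If $F(V,J)=1$, then $\ell(V',J)>2u$ for some $V'\subseteq V$. By Lemma 7.1(d), this implies $\ell(V,J)>u$ outside an event of probability $2^Me^{-u}$. Lemma 7.1(a) now gives

$$p(m,q)\le d_{mn_1}(W^{*qs})+\varepsilon/8.\tag{9}$$

Conversely, by Lemma 7.1(c), $\ell(V,J)>3u$ implies $F(V,J)=1$ outside an event of probability $2^Qe^{-u}$. The law $W^{*qs}*R_{\rho^s}$ is a factor of $W^{*(q+1)s}$. Lemma 7.1(b) therefore gives

$$d_{mn_1}(W^{*(q+1)s})\le p(m,q)+\varepsilon/4.\tag{10}$$

*Step 4: Conclusion.* By (1) and (9), $p(M,q_0)\le1-\varepsilon'$. Theorem 6.2 and (10) yield

$$d_{n'}(W^{*(q_0+h+1)s})\le\varepsilon/2,\qquad n'=\lfloor(1-\varepsilon')M\rfloor n_1\ge\lceil(1-\eta)n\rceil.$$

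The law $W^{*s'}$ has $R_{n^{-\gamma}}$ as a factor. By Proposition 7.2, $s'$ further steps bring the distance on $[n]$ down to at most $\varepsilon$. Thus

$$t_n(\varepsilon)\le t_0+(h+2)s+s'\le t_0+\varepsilon\log n.\qquad\square$$

*Proof of Corollary 4.2.* The upper bound of order $\log n$ was noted above. Since $W\ne\pi$, some nontrivial character $\chi$ of the structures on some $[m]$ has mean $\theta\ne0$ under $W$. As $W$ is noisy, $|\theta|<1$.

Average $\chi$ over $\lfloor n/m\rfloor$ disjoint copies of $[m]$. This statistic has mean $\theta^t$ under $W^{*t}$ and mean $0$ under $\pi$. By dissociation, both variances are at most $1/\lfloor n/m\rfloor$. Chebyshev's inequality gives $d_n(W^{*t})\to1$ for $t\le c\log n$, whenever $c<1/(2\log|\theta|^{-1})$.

The mixing time thus has order $\log n$. Theorem 4.1, applied with arbitrarily small $\varepsilon$, shows that the window is $o(\log n)$. $\square$

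### 7.4. Processes of finite type

*Proof of Theorem 4.3.* If $\Pi=\pi$, then (2) equals $\pi$ as soon as every $N_i(t)$ is positive. The distance at time $t$ is at most $\sum_i\mathbb P\{N_i(t)=0\}$, which proves (a).

Suppose $\Pi\ne\pi$. Some nontrivial character $\chi$, depending on finitely many cells, then has nonzero mean under every $W_i$. Its mean under $V_t$ is also nonzero, since $\chi(Y_t)$ changes sign at a finite constant rate.

Fix $\varepsilon\in(0,1/8)$. Choose an integer $D\ge1$ such that $\lfloor\lambda_iD\rfloor\ge(1-\varepsilon)\lambda_iD$ for all $i$, and put

$$W=V_D*W_1^{*\lfloor\lambda_1D\rfloor}*\cdots*W_k^{*\lfloor\lambda_kD\rfloor}.$$

This law lies in $\mathcal E$, differs from $\pi$, and is $\rho$-noisy for some $\rho$. Let $T_n$ be the mixing time of the $W$-walk at level $1/2$. By Corollary 4.2, $T_n$ has order $\log n$ and this walk has cutoff.

*Upper bound.* Let $t=\lceil(1+2\varepsilon)DT_n\rceil$. By the law of large numbers, with probability tending to $1$ the law (2) has $W^{*\lceil(1+\varepsilon)T_n\rceil}$ as a factor. The distance of $X_t$ from uniform therefore tends to $0$.

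*Lower bound.* Let

$$t=\lfloor(1-4\varepsilon)DT_n\rfloor,\qquad\alpha=\lfloor(1-2\varepsilon)T_n\rfloor,\qquad\beta=\lfloor\varepsilon T_n\rfloor.$$

With probability tending to $1$, we have $N_i(t)\le\lfloor\lambda_iD\rfloor\alpha$ for all $i$. There are $O((\log n)^k)$ such count vectors. For each of them, the law $P$ in (2) is a factor of $W^{*\alpha}$, so $P*R_{\rho^\beta}$ is a factor of $W^{*(\alpha+\beta)}$.

Let $A_P$ be the set on which the density of $P$ on $[n]$ exceeds $\rho^{-\beta}$. By Lemma 7.1(b),

$$\pi(A_P)\le\rho^\beta,\qquad P(A_P)\ge d_n(W^{*(\alpha+\beta)})-\rho^{\beta/2}.$$

The last expression tends to $1$, and $\rho^\beta$ is at most a negative power of $n$. The union of the sets $A_P$ therefore has uniform measure tending to $0$, and it contains the restriction of $X_t$ with probability tending to $1$.

Consequently, for every fixed $\delta\in(0,1)$ and all large $n$,

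$$\lfloor(1-4\varepsilon)DT_n\rfloor\le t_n(\delta)\le\lceil(1+2\varepsilon)DT_n\rceil.$$

Since $\varepsilon$ is arbitrary, this proves (b). $\square$

## 8. Closing remarks

The argument leaves three questions open.

First, it does not locate the cutoff. We have not shown that $t_n(1/2)/\log n$ converges, and a formula for the limit would be of interest already for graphs.

Second, we do not know whether the noise assumption is needed in Corollary 4.2. Theorem 6.2 makes no use of it. The main obstacle to treating $\{0,1\}$-valued graphons without edge flips is the lack of a substitute for Proposition 7.2.

Third, some measures $\nu_0$ of infinite support give cutoff and others do not, as Section 2.1 shows. For sets, a finite logarithmic moment is sufficient. We do not know the corresponding condition for relations of higher arity.
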